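# A short proof of the formula for generic maximum likelihood thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein, Gortler and Theran proved that a generic $m$-dimensional linear concentration model on $n$ variables has maximum likelihood threshold equal to the least $d$ with $m\le nd-\binom d2$. Their lower bound uses generic transversality and its stability under perturbation. Their upper bound uses complexification and the theorem on fibre dimensions. We give a proof that needs none of these. The lower bound follows by substituting one explicit formula into a polynomial identity, and the upper bound is immediate in suitable coordinates. The only result we quote is the Tarski–Seidenberg theorem, which the original proof also uses.

## 1. Introduction

Let $\mathcal S^n$ be the space of real symmetric $n\times n$ matrices, of dimension $N=\binom{n+1}2$. We abbreviate positive semidefinite and positive definite to PSD and PD. A linear subspace $L\subseteq\mathcal S^n$ containing a PD matrix defines a *linear concentration model*: the Gaussian distributions whose inverse covariance matrix lies in $L$. For a PSD sample covariance matrix $S$, the *maximum likelihood estimate (MLE) exists* if

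$$f_S(K)=\operatorname{tr}(SK)-\log\det K$$

attains a minimum over the PD matrices $K\in L$.

Let $\mathcal P_d$ be the set of PSD matrices of rank $d$. As in [3], the *maximum likelihood threshold* $\operatorname{MLT}(L)$ is the least $d$ such that the MLE exists for all $S$ in a nonempty Zariski-open subset of $\mathcal P_d$. Topological terms without the word "Zariski" refer to the Euclidean topology. Put

$$r_d=nd-\binom d2=n+(n-1)+\dots+(n-d+1),$$

so that $0=r_0<r_1<\dots<r_n=N$.

**Theorem** (Bernstein–Gortler–Theran [3]). *Let $1\le m\le N$. There is a proper Zariski-closed subset $E$ of the Grassmannian $\operatorname{Gr}(m,\mathcal S^n)$ such that every $L\notin E$ containing a PD matrix satisfies*

$$\operatorname{MLT}(L)=\min\{d: m\le r_d\}.$$

*More precisely, the following hold for every such $L$ and $1\le d\le n$.*

**(a)** *If $m\le r_d$, then for all $S$ in a nonempty Zariski-open subset of $\mathcal P_d$, no nonzero $\Omega\in L$ satisfies $\Omega S=0$.*

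**(b)** *If $m>r_d$, there is a nonempty open set $W\subseteq\mathbb R^{n\times d}$ of matrices of rank $d$ such that, for each $X\in W$, some PSD matrix $\Omega\in L$ of rank $n-d$ satisfies $\Omega X=0$.*

The formula is Theorem 3.23 of [3]. Parts (a) and (b) correspond to its Propositions 3.22 and 3.16.

### Previous work

For graphical models, Uhler [11] gave an algebraic upper bound on the threshold, which Gross and Sullivant [8] interpreted through rigidity theory. Blekherman and Sinn [4] showed that this bound need not be attained. Their example, the graph $K_{5,5}$, has $n=10$ and $m=35>r_4$, but threshold $4$. Thus (b) fails without a genericity hypothesis. Homs, Kuznetsova and Stolz [9] recently extended this framework to coloured graphical models.

The only complete earlier proof of the Theorem that I know is the one in [3]. Bernstein's 2026 survey [2] describes proving it as "more involved and topological than an algebraic geometer might expect."

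### What is new

The contribution of this paper is the proof, chiefly that of the hard direction (b). Its idea is as follows.

Suppose (b) fails on an open set of models. Then a nonzero polynomial $F$, in the model and the data jointly, vanishes whenever one of these models contains a PSD matrix of rank $n-d$ annihilating the data. An explicit parametrization turns this into an identity of rational functions, and such an identity remains true when positivity is dropped. So $F$ vanishes whenever a model contains *any* nonzero matrix annihilating the data. For $m>r_d$ this always happens, by counting linear equations. Hence $F=0$, a contradiction.

Section 2 contains the standard preliminaries, Section 3 the proof, and Section 4 a comparison with [3].

## 2. Preliminaries

### Semialgebraic sets

A subset of $\mathbb R^k$ is *semialgebraic* if it is defined by a finite Boolean combination of sign conditions on real polynomials. The Tarski–Seidenberg theorem [5, §2.2] states that a set defined by such conditions together with quantifiers over real variables is again semialgebraic. We also use the following observation.

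> $(*)$ A semialgebraic subset of $\mathbb R^k$ with empty interior lies in the zero set of a nonzero polynomial.

Indeed, take the product of the nonzero polynomials in a quantifier-free description of the set. Near a point where this product is nonzero, all their signs are constant. Such a point, if it belonged to the set, would be an interior point.

### Coordinates

List the entries of $K\in\mathcal S^n$ on and below the diagonal, column by column. By symmetry, the first $d$ columns of $K$ vanish exactly when the first $r_d$ listed entries vanish. After an orthogonal change of basis, this shows that annihilating any given $d$-dimensional subspace $V\subseteq\mathbb R^n$ imposes $r_d$ linear conditions. So if $\dim L=m$, then

$$\dim\{K\in L: KV=0\}\ \ge\ m-r_{\dim V}. \tag{1}$$

Let $u(K)\in\mathbb R^m$ consist of the first $m$ listed entries, and $v(K)\in\mathbb R^{N-m}$ of the rest. For $B\in\mathbb R^{(N-m)\times m}$ put

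$$L_B=\{K\in\mathcal S^n: v(K)=B\,u(K)\}.$$

Note that $u(K)\neq0$ for every nonzero $K\in L_B$.

The spaces $L_B$ form the standard affine chart of $\operatorname{Gr}(m,\mathcal S^n)$ on which the first Plücker coordinate is nonzero. (If $m=N$, the chart is a single point.) The chart is Zariski-open, so it suffices to prove the Theorem for $L=L_B$ with $B$ outside the zero set of a nonzero polynomial. The set $E$ is then the union of this zero set and the complement of the chart.

### Two known lemmas

The first lemma is the usual existence criterion for the MLE; compare [3, Theorem 2.1].

**Lemma 1.** *Let $L$ contain a PD matrix $K_0$, and let $S$ be PSD. The MLE exists if and only if no nonzero PSD matrix $\Omega\in L$ satisfies $\Omega S=0$.*

*Proof.* If there is such an $\Omega$, then $\operatorname{tr}(S(K_0+t\Omega))$ is constant while $\det(K_0+t\Omega)\to\infty$ as $t\to\infty$. So $f_S$ is unbounded below.

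Otherwise $\operatorname{tr}(SK)=\|K^{1/2}S^{1/2}\|^2$ is positive on the compact set of PSD matrices $K\in L$ of trace one. Let $c>0$ be its minimum there. A PD matrix $K\in L$ with eigenvalues $\lambda_i$ then satisfies

$$f_S(K)\ge\sum_i(c\lambda_i-\log\lambda_i).$$

The function $c\lambda-\log\lambda$ is bounded below and tends to $\infty$ as $\lambda\to0$ or $\lambda\to\infty$. Hence the sublevel sets of $f_S$ are compact, and $f_S$ attains a minimum. ∎

The second lemma is a weak form of the rank bound of Barvinok [1] and Pataki [10]; compare [3, Lemma 3.6].

**Lemma 2.** *If $L$ contains a PD matrix and $m=\dim L>r_d$, then $L$ contains a nonzero PSD matrix whose kernel has dimension at least $d$.*

*Proof.* Choose a nonzero PSD matrix $\Omega\in L$ whose kernel $V$ has the largest possible dimension. Suppose $\dim V<d$. Then $m-r_{\dim V}\ge2$, so by (1) there is an $A\in L$ with $AV=0$ that is not a multiple of $\Omega$.

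Let $\lambda$ be the minimum of $x^TAx/x^T\Omega x$ over unit vectors $x\in V^\perp$. Then $A-\lambda\Omega$ is a nonzero PSD matrix in $L$. Its kernel contains both $V$ and a minimizing vector $x$, contrary to the choice of $\Omega$. ∎

## 3. Proof of the Theorem

### Part (a)

Let $m\le r_d$, let $B$ be arbitrary, and put $S_0=\operatorname{diag}(I_d,0)\in\mathcal P_d$. If $\Omega\in L_B$ and $\Omega S_0=0$, then the first $r_d$ listed entries of $\Omega$ vanish. Thus $u(\Omega)=0$, and so $\Omega=0$.

The linear map $\Omega\mapsto\Omega S$ on $L_B$ is therefore injective for $S=S_0$. Injectivity is a Zariski-open condition on $S$, since it means that some $m\times m$ minor of this map is nonzero. ∎

### Part (b)

Let $m>r_d$. Call a pair $(B,X)$, with $X\in\mathbb R^{n\times d}$ of rank $d$, *bad* if some PSD matrix $\Omega\in L_B$ of rank $n-d$ satisfies $\Omega X=0$. The counterexamples to (b) form the set

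$$\mathcal E_d=\bigl\{B:\ L_B\text{ contains a PD matrix, and }\{X:(B,X)\text{ is bad}\}\text{ contains no open ball}\bigr\}.$$

By Tarski–Seidenberg, the set of bad pairs and the set $\mathcal E_d$ are semialgebraic. By $(*)$, it suffices to show that $\mathcal E_d$ has empty interior.

Suppose instead that $\mathcal E_d$ contains an open ball $U$. The set of bad pairs with $B\in U$ has empty interior, because each of its slices with $B$ fixed does. By $(*)$, there is a nonzero polynomial $F$ such that

$$F(B,X)=0\quad\text{for every bad pair }(B,X)\text{ with }B\in U. \tag{2}$$

**The substitution.** For a triple $(B,X,Z)\in\mathbb R^{(N-m)\times m}\times\mathbb R^{n\times d}\times\mathcal S^n$, define

$$P=I-X(X^TX)^{-1}X^T,\qquad \Omega=PZP,\qquad B'=B+\frac{(v-Bu)\,u^T}{u^Tu}, \tag{3}$$

where $u=u(\Omega)$ and $v=v(\Omega)$. These are rational functions of $(B,X,Z)$, defined on the open set $D$ where $X$ has rank $d$ and $u\ne0$. The matrix $P$ is the orthogonal projection whose kernel is the column space of $X$. We need two properties of (3).

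**(i)** *If $(B,X,Z)\in D$ and $Z$ is PD, then $(B',X)$ is bad.* Indeed, $\Omega$ is PSD with the same kernel as $P$, and $B'u=v$ says that $\Omega\in L_{B'}$.

**(ii)** *If $X$ has rank $d$ and $Z\in L_B$ is nonzero with $ZX=0$, then $(B,X,Z)\in D$ and $B'=B$.* Indeed, $\Omega=Z$, so $u\neq0$ and $v=Bu$.

**The identity.** Pick $B_0\in U$. Lemma 2 gives a nonzero PSD matrix $Z_0\in L_{B_0}$ and an $X_0\in\mathbb R^{n\times d}$ of rank $d$ with $Z_0X_0=0$. By (ii), the triple $(B_0,X_0,Z_0)$ lies in $D$ and has $B'=B_0\in U$. By continuity, the open set

$$O=\{(B,X,Z)\in D:\ Z\text{ is PD and }B'\in U\}$$

contains $(B_0,X_0,Z_0+\varepsilon I)$ for small $\varepsilon>0$, so it is nonempty.

By (i) and (2), the rational function $(B,X,Z)\mapsto F(B',X)$ vanishes on $O$. Its numerator is therefore the zero polynomial, and

$$F(B',X)=0\quad\text{for all }(B,X,Z)\in D. \tag{4}$$

**The contradiction.** Take any $B$ and any $X$ of rank $d$. Since $m>r_d$, inequality (1) gives a nonzero $Z\in L_B$, not necessarily PSD, with $ZX=0$. By (ii) and (4),

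$$F(B,X)=F(B',X)=0.$$

Matrices of rank $d$ are dense in $\mathbb R^{n\times d}$, so $F$ is the zero polynomial. This is a contradiction. ∎

### The formula for the threshold

We have shown that each $\mathcal E_d$, for $d\ge1$ with $r_d<m$, lies in the zero set of a nonzero polynomial. Let $B$ lie outside the zero set of the product of these finitely many polynomials, and suppose $L=L_B$ contains a PD matrix. Then (a) and (b) hold for $L$.

If $m\le r_d$, then (a) and Lemma 1 show that the MLE exists on a nonempty Zariski-open subset of $\mathcal P_d$.

If $m>r_d$ and $d\ge1$, then $d<n$, so the matrices $\Omega$ in (b) are nonzero. By Lemma 1, there is no MLE for $S=XX^T$ with $X\in W$. Every nonempty Zariski-open subset of $\mathcal P_d$ contains such an $S$. Indeed, if a polynomial $g$ is not identically zero on $\mathcal P_d$, then $g(XX^T)$ is a nonzero polynomial in $X$, and it cannot vanish on all of $W$.

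Finally, if $d=0$, then $S=0$ and Lemma 1 shows that there is no MLE. Hence $\operatorname{MLT}(L)=\min\{d:m\le r_d\}$. ∎

**Remark.** The same formula holds if the threshold is defined by almost sure existence of the MLE for $S=XX^T$, where $X\in\mathbb R^{n\times d}$ has a distribution equivalent to Lebesgue measure. In case (a) the failing $X$ lie in the zero set of a nonzero polynomial. In case (b) they include the open set $W$.

## 4. Comparison with the original proof

Both proofs use the existence criterion, the Barvinok–Pataki bound and the Tarski–Seidenberg theorem. The first two are proved above. The proofs differ in what else they require.

**Lower bound.** The difficulty is to pass from one PSD matrix of low rank to an open set of bad data. In [3] this takes three stages.

1. A generic $L$ is shown to contain a PSD matrix of rank exactly $n-d$ (Lemma 3.7).
2. Outside a second exceptional set, $L$ is shown to meet the corresponding face of the PSD cone transversally, for some such matrix (Lemmas 3.9–3.11).
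3. This intersection is shown to persist, with the same rank and signature, as the data move (Lemmas 3.13–3.15 and Proposition 3.16).

Here the first stage reduces to the term $\varepsilon I$, and the other two do not occur. We never find a transversal intersection or follow a solution inside a fixed $L$ as the data move. The identity (4) reduces the problem to the fact that $r_d$ homogeneous linear equations in $m>r_d$ unknowns have a nonzero solution.

**Upper bound.** The proof in [3] bounds the dimension of an incidence variety, complexifies it, and applies the theorem on fibre dimensions (Lemmas 3.18, 3.19 and 3.21). Here the single test matrix $S_0$ works for every $L$ in the chart.

The longer argument of [3] also describes geometrically how an exceptional $L$ can fail the lower bound. That description is not part of the Theorem, and we do not reprove it.

**Sources of the ideas.** That one test matrix suffices for an upper bound is known for graphical and coloured graphical models; see [4, Proposition 1.2] and [9, Theorem 3.4]. Connelly, Gortler and Theran [7] use irreducibility to obtain generic frameworks with PSD stress matrices, in a similar spirit to our part (b). Remark 3.12 of [3] sketches a route to transversality through Kleiman's theorem and Zariski density of the PSD points in the variety of low-rank matrices of a fixed $L$. The authors do not pursue it because that variety must be proved irreducible. Letting $L$ vary together with the data avoids this, since (3) is then an explicit parametrization. The expression for $B'$ in (3) is the rank-one update from Broyden's method [6].

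## References

[1] A. I. Barvinok, Problems of distance geometry and convex properties of quadratic maps, *Discrete Comput. Geom.* 13 (1995), 189–202.

[2] D. I. Bernstein, Rigidity theory in statistical inference, arXiv:2601.10864 (2026).

[3] D. I. Bernstein, S. J. Gortler and L. Theran, Maximum likelihood thresholds of generic linear concentration models, arXiv:2305.06280 (first posted 2023). Numbering follows the version in which the main result is Theorem 3.23.

[4] G. Blekherman and R. Sinn, Maximum likelihood threshold and generic completion rank of graphs, *Discrete Comput. Geom.* 61 (2019), 303–324.

[5] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[6] C. G. Broyden, A class of methods for solving nonlinear simultaneous equations, *Math. Comp.* 19 (1965), 577–593.

[7] R. Connelly, S. J. Gortler and L. Theran, Generically globally rigid graphs have generic universally rigid frameworks, *Combinatorica* 40 (2020), 1–37.

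[8] E. Gross and S. Sullivant, The maximum likelihood threshold of a graph, *Bernoulli* 24 (2018), 386–407.

[9] R. Homs, O. Kuznetsova and B. J. Stolz, A computational approach to maximum likelihood thresholds for colored Gaussian graphical models, arXiv:2609.02382 (2026).

[10] G. Pataki, On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues, *Math. Oper. Res.* 23 (1998), 339–358.

[11] C. Uhler, Geometry of maximum likelihood estimation in Gaussian graphical models, *Ann. Statist.* 40 (2012), 238–261.
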